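\documentclass[leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\real}{{\mathbb R}}
\newcommand{\ent}{{\mathbb Z}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\qt}{{\mathbb T_\theta^d}}
\newcommand{\mcL}{{\mathcal L}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\ri}{\mathrm{i}}
\newcommand{\Bl}{\mathrm{Bl}}
\newcommand{\BMO}{\mathrm{BMO}}
\newcommand{\Sob}{{\dot H^1_d}}
\def\qd{\,{\mathchar'26\mkern-12mu d}}

\begin{document}

\title{Individual singular values of quantised differentials on quantum tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, up to constants depending only on the dimension $d\geq2$, which
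sequences are the singular values of a compact quantised differential $\qd x$ on a
quantum torus. We also show that each single singular value controls the
approximation of $x$ by Sobolev elements, and deduce criteria for $\qd x$ to belong
to a large class of operator ideals.
\end{abstract}

\maketitle

\section{Introduction}

The quantum torus $\qt$ deforms the algebra of functions on $\T^d$ while keeping its
Fourier series and its Dirac operator $\mathcal D$. It is therefore a natural testing
ground for the quantised calculus of Connes \cite{Connes}, in which the differential
of $x$ is the operator
\[
 \qd x=\ri[\mathrm{sgn}(\mathcal D),1\otimes M_x]
\]
and the smoothness of $x$ is measured by the singular values
\[
 s_n(\qd x)=\mu(n-1,\qd x)=\inf\{\|\qd x-A\|:\ \mathrm{rank}(A)<n\},\qquad n\geq1.
\]

For functions of $d\geq2$ commuting variables, boundedness of the commutator
corresponds to $\BMO$ \cite{CRW}. Membership of $\mcL_p$ corresponds to a Besov
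condition if $p>d$ and to constancy if $p\leq d$ \cite{JW}. Rochberg and Semmes
\cite{RS86,RS89} described the Schatten--Lorentz classes by mean oscillations, and
the critical class $\mcL_{d,\infty}$ corresponds to the Sobolev space $\Sob$
\cite{CST,Frank22,FSZ}.

On quantum tori, McDonald, Sukochev and Xiong \cite{MSX} proved that, for
$x\in L_2(\qt)$,
\begin{equation}\label{MSX}
 c_d\|x\|_{\Sob}\leq\sup_{n\geq1}n^{1/d}s_n(\qd x)\leq C_d\|x\|_{\Sob}.
\end{equation}
Sukochev, Xiong and Zanin \cite{SXZ} then proved a Weyl law: if $x\in\Sob(\qt)$, then
$n^{1/d}s_n(\qd x)$ converges to an explicit limit. Zhang \cite{Zhang} has recently
obtained the analogous results for commutators with powers of the Laplacian.

These theorems concern the whole sequence of singular values, or its limit. When
$x\notin\Sob(\qt)$ they say only that $n^{1/d}s_n(\qd x)$ is unbounded. In this paper
we prove inequalities which hold at every index $n$ and require no Sobolev regularity.

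\subsection{Main results}
Throughout, $d\geq2$ and $\theta$ is any real antisymmetric $d\times d$ matrix. No
constant depends on $\theta$. The notation is explained in Section \ref{sec-not}.

The first theorem says that there is no range of indices on which the singular values
decay faster than $n^{-1/d}$.

\begin{thm}\label{monotone}
Let $x\in L_2(\qt)$ and suppose that $\qd x$ is bounded. Then
\[
 k^{1/d}s_k(\qd x)\leq C_d\,n^{1/d}s_n(\qd x),\qquad 1\leq k\leq n.
\]
\end{thm}

The second theorem is a version of \eqref{MSX} at a fixed index. Let
$\|\cdot\|_\Bl$ be the Bloch seminorm, that is, the seminorm of the Besov space
$\dot B^0_{\infty,\infty}(\qt)$, and consider the $K$-functional
\[
 K_n(x)=\inf\big\{\|x-y\|_\Bl+n^{-1/d}\|y\|_\Sob:\ y\in\Sob(\qt)\big\}.
\]

\begin{thm}\label{twosided}
Let $x\in L_2(\qt)$ and $\varepsilon>0$. If $\qd x$ is bounded, then for every $n\geq1$
\[
 c_d\,K_n(x)\leq s_n(\qd x)\leq C_{d,\varepsilon}\sum_{m\geq0}2^{\varepsilon m}K_{2^mn}(x).
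\]
Conversely, if the series converges for some $n$, then $\qd x$ is bounded.
\end{thm}

As $n\to\infty$, the numbers $n^{1/d}K_n(x)$ increase to $\|x\|_\Sob\in[0,\infty]$.
Hence the necessity theorem of \cite{MSX} holds with a hypothesis on an arbitrarily
sparse sequence of indices.

\begin{cor}\label{liminf}
Let $x\in L_2(\qt)$ and suppose that $\qd x$ is bounded. Then
\[
 \|x\|_\Sob\leq C_d\liminf_{n\to\infty}n^{1/d}s_n(\qd x).
\]
Consequently $\lim_n n^{1/d}s_n(\qd x)$ always exists in $[0,\infty]$. It is finite
exactly when $x\in\Sob(\qt)$, and zero exactly when $x$ is a scalar. Moreover,
$|\qd x|^d$ is in the Macaev--Dixmier ideal $\mathcal M_{1,\infty}$ if and only if
$x\in\Sob(\qt)$.
\end{cor}

The equivalence \eqref{MSX} is also the case $\mathcal E=\ell_{d,\infty}$ of the
following criterion.

\begin{cor}\label{ideals}
Let $\mathcal E$ be a symmetric quasi-Banach sequence space. Suppose that there are
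$C,\sigma>0$ such that $\|(t_{2^mn})_{n\geq1}\|_{\mathcal E}\leq C2^{-\sigma m}\|t\|_{\mathcal E}$
for all $m\geq0$ and all non-increasing $t\geq0$. For $x\in L_2(\qt)$, the operator
$\qd x$ is bounded with singular values in $\mathcal E$ if and only if
$(K_n(x))_n\in\mathcal E$, and
\[
 \|(s_n(\qd x))_n\|_{\mathcal E}\approx_{d,\mathcal E}\|(K_n(x))_n\|_{\mathcal E}.
\]
This applies to every $\ell_{p,q}$ with $0<p<\infty$ and $0<q\leq\infty$.
\end{cor}

The third theorem shows that Theorem \ref{monotone} is the only constraint.

\begin{thm}\label{inverse}
Call a positive sequence $(\omega_n)_{n\geq1}$ admissible if it is non-increasing,
tends to zero, and $n^{1/d}\omega_n$ is non-decreasing. If $x\in L_2(\qt)$ and $\qd x$
is compact and non-zero, then there is an admissible $\omega$ with
\begin{equation}\label{inverse-eq}
 c_d\,\omega_n\leq s_n(\qd x)\leq C_d\,\omega_n,\qquad n\geq1.
\end{equation}
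Conversely, for every admissible $\omega$ there is a self-adjoint $x\in C(\qt)$
satisfying \eqref{inverse-eq}.
\end{thm}

From \cite{MSX} we use only the upper bound in \eqref{MSX}. The Weyl law of
\cite{SXZ} is used only for the existence of the limit in Corollary \ref{liminf} when
$x\in\Sob(\qt)$.

\subsection{Comparison to the commutative case}
When $\theta=0$, every singular value can be computed up to a dimensional constant.

\begin{thm}\label{commutative}
For $f\in\BMO(\T^d)$ and every $n\geq1$,
\[
 s_n(\qd f)\approx_d\inf\big\{\|f-g\|_\BMO+n^{-1/d}\|g\|_\Sob:\ g\in\Sob(\T^d)\big\}.
\]
\end{thm}

On the circle, the corresponding role is played by the Adamyan--Arov--Krein theorem.
There the singular values of a Hankel operator may decay arbitrarily fast, so Theorem
\ref{monotone} is false for $d=1$; see \cite{Peller}.

The closest earlier work known to us is commutative and concerns asymptotic behaviour.
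On $\real^d$, Frank \cite{Frank22} showed that $f$ is constant if
$\liminf_n n^{1/d-1}\sum_{k\leq n}s_k(\qd f)=0$. Frank, Sukochev and Zanin
\cite[Section 1.1]{FSZ} left open whether $\liminf_n n^{1/d}s_n(\qd f)=0$ is enough.
Corollary \ref{liminf} shows that it is enough on every $\qt$. Lower limit criteria
for Sobolev spaces go back to Bourgain and Nguyen \cite{BN}, and Frank \cite{Frank26}
has recently proved one for mean oscillations. Hyt\"onen \cite{Hyt} has obtained rough
spectral asymptotics for commutators on metric measure spaces. In view of these two
papers we claim no priority for the case $\theta=0$ of Corollary \ref{liminf}.
Likewise, the commutative Lorentz space case of Corollary \ref{ideals} has a
counterpart in \cite{RS89}. As far as we know, Theorems \ref{monotone},
\ref{twosided}, \ref{inverse} and \ref{commutative} are new even when $\theta=0$.

The series in Theorem \ref{twosided} cannot be replaced by its first term: for
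$x=\sum_{j=1}^JU_1^{2^j}$ we have $K_1(x)\leq1$ and $\|\qd x\|\geq\sqrt J$. We do not
know whether Theorem \ref{commutative} holds for all $\theta$ with $\|\qd(f-g)\|$ in
place of $\|f-g\|_\BMO$.

\section{Notation}\label{sec-not}

The symbols $\lesssim$ and $\approx$ hide constants which depend only on $d$ and on
any parameters shown as subscripts.

\subsection{Operators and ideals}
We write $\|T\|$ for the operator norm and $\|T\|_p$ for the norm of the Schatten
class $\mcL_p$. The Ky Fan averages
\[
 a_n(T)=\frac1n\sum_{k=1}^ns_k(T)
\]
are norms on the bounded operators, and $\max\{s_n(T),\|T\|/n\}\leq a_n(T)\leq\|T\|$.
If $T=V|T|$ is the polar decomposition, then $A=V(|T|-s_n(T))_+$ gives
\begin{equation}\label{split}
 T=A+B,\qquad\mathrm{rank}(A)<n,\qquad\|A\|_1\leq na_n(T),\qquad\|B\|\leq s_n(T).
\end{equation}

We need two theorems on finite matrices. Their constants do not depend on the size of
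the matrices.
\begin{itemize}
\item[(M)] (Macaev; see \cite{GK}.) Triangular truncation is bounded on $\mcL_q$ for
$1<q<\infty$.
\item[(P)] (Pisier \cite{Pisier}; see also \cite{PX}.) There is an absolute constant
$\kappa$ with the following property. If $W_0+W_1$ is upper triangular, then
$W_0+W_1=V+E$ with $V,E$ upper triangular, $\|V\|_1\leq\kappa\|W_0\|_1$ and
$\|E\|\leq\kappa\|W_1\|$.
\end{itemize}

\subsection{Noncommutative tori}
Our reference is \cite{XXY}. The algebra $C(\qt)$ is generated by unitaries with
$U_jU_k=e^{2\pi\ri\theta_{j,k}}U_kU_j$. It has a canonical trace $\tau$, with
associated spaces $L_p(\qt)$. The monomials $U^\xi=U_1^{\xi_1}\cdots U_d^{\xi_d}$,
$\xi\in\ent^d$, form an orthonormal basis of $L_2(\qt)$, and
$\widehat x(\xi)=\tau(x(U^\xi)^*)$. Left multiplication by $x$ is denoted by $M_x$,
and Fourier multipliers by $T_gU^\xi=g(\xi)U^\xi$.

\subsubsection{Calculus}
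Let $D_i$, $|D|$ and $R_i$ be the multipliers with symbols $\xi_i$, $|\xi|$ and
$r_i(\xi)=\xi_i/|\xi|$. Symbols which are undefined at $\xi=0$ are given the value $0$
there. The space $\Sob(\qt)$ consists of those $x\in L_2(\qt)$ for which
$\|x\|_\Sob=\sum_i\|D_ix\|_d$ is finite.

Let $\gamma_1,\dots,\gamma_d$ be anticommuting self-adjoint unitary matrices of size
$N=2^{\lfloor d/2\rfloor}$, and let $\mathcal D=\sum_i\gamma_i\otimes D_i$. For
$x\in L_2(\qt)$ we have, on smooth vectors,
\[
 \qd x=\ri\sum_{i=1}^d\gamma_i\otimes\qd_ix,\qquad\qd_ix:=[R_i,M_x].
\]
Such an operator is called bounded if it has a bounded extension, or equivalently if
its matrix in the monomial basis is bounded. The anticommutator of $\gamma_i\otimes1$
and $\qd x$ is $2\ri\otimes\qd_ix$, so
\begin{equation}\label{components}
 \max_ia_n(\qd_ix)\leq a_n(\qd x)\leq N\sum_ia_n(\qd_ix).
\end{equation}
Since $\sum_{k\leq n}k^{-1/d}\leq2n^{1-1/d}$, the upper bound in \eqref{MSX}, which is
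\cite[Theorem 1.1 and Section 4]{MSX}, gives
\begin{equation}\label{jackson}
 a_n(\qd y)\lesssim n^{-1/d}\|y\|_\Sob.
\end{equation}

\subsubsection{Fourier multipliers}
For $s\in\real^d$, let $\alpha_s$ be the trace preserving automorphism given by
$\alpha_sU^\xi=e^{2\pi\ri s\cdot\xi}U^\xi$. If $f\in C_c^\infty(\real^d)$, then
\begin{equation}\label{mult}
 T_{f(2^{-j}\cdot)}=\int_{\real^d}\widehat f(s)\,\alpha_{2^{-j}s}\,ds.
\end{equation}
This multiplier therefore has norm at most $\|\widehat f\|_1$ on $L_p(\qt)$ for
$1\leq p\leq\infty$. The $R_i$ are bounded on $L_d(\qt)$ uniformly in $\theta$. Indeed,
$x\mapsto(\alpha_sx)_s$ embeds $L_d(\qt)$ isometrically in $L_d(\T^d;L_d(\qt))$, and
noncommutative $L_d$-spaces are UMD with a constant depending only on $d$
\cite{PX,XXY}.

Fix an even smooth function $0\leq\phi\leq1$ with $\phi(\xi)=1$ for $|\xi|_\infty\leq1$
and $\phi(\xi)=0$ for $|\xi|_\infty\geq2$. Put $\psi=\phi-\phi(2\,\cdot)$ and
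\[
 \Phi_j=T_{\phi(2^{-j}\cdot)},\qquad\Psi_j=\Phi_j-\Phi_{j-1}=T_{\psi(2^{-j}\cdot)},
 \qquad\|z\|_\Bl=\sup_{j\geq0}\|\Psi_jz\|_\infty.
\]
We have $\Phi_k\Phi_j=\Phi_k$ for $j>k$. For $j<0$ we have $\Phi_jz=\tau(z)$ and
$\Psi_j=0$. Also $\|z^*\|_\Bl=\|z\|_\Bl$, and \eqref{mult} gives
$\|D_i\Phi_jz\|_\infty\lesssim2^j\|z\|_\Bl$.

For $\xi\neq0$ at most two of the numbers $\psi(2^{-j}\xi)$ are non-zero, so
$|\widehat z(\xi)|\leq2\|z\|_\Bl$. Since also
$|\xi|_\infty|\widehat y(\xi)|\leq\|y\|_\Sob$, we obtain
\begin{equation}\label{coefficient}
 K_n(x)\geq\tfrac12|\widehat x(\xi)|\min\{1,|\xi|_\infty n^{-1/d}\},\qquad\xi\neq0.
\end{equation}

\section{Sobolev approximation on quantum tori}

In this section we bound $K_n(x)$ by $a_n(\qd x)$. The first step is to recover the
gradient of $x$ from the commutator. Testing a commutator on boxes of frequencies in a
cone is an idea of Janson and Wolff \cite{JW}.

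\begin{lem}\label{gradient}
Let $x\in L_2(\qt)$ with $\qd x$ bounded, let $\delta=a_n(\qd x)$, and fix
$1\leq i\leq d$. There are polynomials $u_j,v_j$, $j\geq0$, such that
\[
 \Phi_jD_ix=u_j+v_j,\qquad\sum_{j\geq0}2^{j(d-1)}\|u_j\|_1\lesssim n\delta,\qquad
 \|v_j\|_\infty\lesssim2^j\delta.
\]
\end{lem}

\begin{proof}
Define a contraction $\rho:\mcL_1\to L_1(\qt)$ by $\tau(\rho(Y)y)=\Tr(YM_y)$ for
$y\in L_\infty(\qt)$. Then
\begin{equation}\label{rho}
 \widehat{\rho(Y)}(\zeta)=\sum_\eta\langle YU^\eta,U^\zeta U^\eta\rangle.
\end{equation}
Choose $l\neq i$, and let $E_j\leq E_j'$ be the projections onto the frequencies in
\[
 S_j=\{\eta\in\ent^d:|\eta-10\cdot2^je_l|_\infty\leq2^j\},\qquad
 S_j'=\{\eta\in\ent^d:|\eta-10\cdot2^je_l|_\infty\leq3\cdot2^j\}.
\]
The sets $S_j'$ are pairwise disjoint. We have $\|M_yE_j'\|_2^2=\#S_j'\,\|y\|_2^2$.
Factoring $y$ into two elements of $L_2$-norm $\|y\|_1^{1/2}$ gives
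$\|E_j'M_yE_j'\|_1\leq\#S_j'\,\|y\|_1$. By duality,
$\|\rho(E_j'YE_j')\|_\infty\leq\#S_j'\,\|Y\|$. Hence the maps
\[
 \Lambda_j(Y)=\frac1{10\cdot2^j\,\#S_j}\,\Phi_j\rho\big(E_j'|D|Y|D|E_j\big)
\]
satisfy
\begin{equation}\label{Lambda}
 \|\Lambda_j(Y)\|_\infty\lesssim2^j\|Y\|,\qquad
 \sum_j2^{j(d-1)}\|\Lambda_j(Y)\|_1\lesssim\sum_j\|E_j'YE_j'\|_1\leq\|Y\|_1.
\end{equation}

Let $X=(\qd_ix)R_l-(\qd_lx)R_i=R_iM_xR_l-R_lM_xR_i$. If $\eta\in S_j$ and
$|\zeta|_\infty\leq2^{j+1}$, then $\eta+\zeta\in S_j'$ and
\[
 \langle E_j'|D|X|D|U^\eta,U^\zeta U^\eta\rangle=(\zeta_i\eta_l-\zeta_l\eta_i)\widehat x(\zeta).
\]
The mean of $\eta_l$ over $S_j$ is $10\cdot2^j$, and the mean of $\eta_i$ is zero. So
\eqref{rho} shows that $\Lambda_j(X)=\Phi_jD_ix$. By \eqref{components},
$a_n(X)\leq2\delta$. Split $X=A+B$ as in \eqref{split}, put $u_j=\Lambda_j(A)$ and
$v_j=\Lambda_j(B)$, and apply \eqref{Lambda}.
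\end{proof}

The next lemma is a standard estimate from real interpolation.

\begin{lem}\label{sum}
If $\|c_j\|_\infty\leq2^j\beta$ and $\sum_{j\geq0}2^{j(d-1)}\|c_j\|_1\leq n\beta$, then
$\sum_jc_j$ converges in $L_d(\qt)$ and $\|\sum_jc_j\|_d\lesssim n^{1/d}\beta$.
\end{lem}

\begin{proof}
Taking positive and negative parts of the real and imaginary parts, we may assume that
$c_j\geq0$. Expand the $d$th power of a finite sum. In each product, estimate one
factor of largest index in $L_1$ and the others in $L_\infty$. This gives
\[
 \tau\Big(\big(\textstyle\sum_jc_j\big)^d\Big)\leq d\sum_j\|c_j\|_1(2^{j+1}\beta)^{d-1}\lesssim n\beta^d.
\]
The first inequality, applied to tails, also proves convergence.
\end{proof}

We now construct the approximant. We estimate one quantity through two different
representations, in the spirit of the commutator theorems of real interpolation
\cite{JRW}.

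\begin{prop}\label{bernstein}
Let $x\in L_2(\qt)$ with $\qd x$ bounded. For every $n\geq1$ there is
$y\in\Sob(\qt)$ such that $z=x-y$ satisfies
\[
 n^{-1/d}\|y\|_\Sob+\|z\|_\Bl+a_n(\qd z)\lesssim a_n(\qd x).
\]
\end{prop}

\begin{proof}
Fix $i$ and use the notation of Lemma \ref{gradient}. Since
$\Phi_j(u_{j+1}+v_{j+1})=u_j+v_j$, we may define
\[
 c_j=u_j-\Phi_ju_{j+1}=\Phi_jv_{j+1}-v_j.
\]
The first expression gives $\sum_j2^{j(d-1)}\|c_j\|_1\lesssim n\delta$, and the second
gives $\|c_j\|_\infty\lesssim2^j\delta$. By Lemma \ref{sum}, $g_i=\sum_jc_j$ satisfies
$\|g_i\|_d\lesssim n^{1/d}\delta$. As $\|u_j\|_1\to0$, we have for $k\geq0$
\[
 \Phi_k\sum_{j>k}c_j=\sum_{j>k}(\Phi_ku_j-\Phi_ku_{j+1})=\Phi_ku_{k+1}.
\]
Therefore
\begin{equation}\label{remainder}
 \|\Phi_k(D_ix-g_i)\|_\infty=\Big\|\Phi_kv_{k+1}-\Phi_k\sum_{j\leq k}c_j\Big\|_\infty\lesssim2^k\delta.
\end{equation}

Put $y=\sum_iD_i|D|^{-2}g_i$. Then $D_ly=\sum_iR_lR_ig_i$, so
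$\|y\|_\Sob\lesssim n^{1/d}\delta$. Moreover,
\[
 \Psi_k(x-y)=\sum_i\big(\Psi_kD_i|D|^{-2}\big)\Phi_{k+1}(D_ix-g_i).
\]
By \eqref{mult}, $\Psi_kD_i|D|^{-2}$ has norm $\lesssim2^{-k}$ on $L_\infty(\qt)$. So
\eqref{remainder} gives $\|z\|_\Bl\lesssim\delta$. Finally,
$a_n(\qd z)\leq\delta+a_n(\qd y)\lesssim\delta$ by \eqref{jackson}.
\end{proof}

\section{A John--Nirenberg type estimate for singular values}

The Bloch seminorm does not control $\|\qd z\|$. We show in this section that it does
limit the growth of $a_k(\qd z)$ as $k$ decreases.

\begin{prop}\label{JN}
Let $2\leq p<\infty$, and let $z\in L_2(\qt)$ with $\qd z$ bounded. Then
\[
 a_k(\qd z)\lesssim_p(n/k)^{1/p}\big(a_n(\qd z)+\|z\|_\Bl\big),\qquad1\leq k\leq n.
\]
\end{prop}

For $j\geq0$, let $Q_j$ be the projection onto the frequencies $|\xi|_\infty<2^j$. Put
$Q_{-1}=0$, $P_j=Q_j-Q_{j-1}$ and $Q_j^\perp=1-Q_j$.

The first lemma bounds a finite rank operator in terms of its corners. It is an
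analogue of the Fefferman--Stein sharp function inequality. For $\lambda=0$, the
estimate \eqref{pairing} in its proof is the dual form of Arveson's distance formula
\cite{Arveson}.

\begin{lem}\label{nest}
Let $2\leq p<\infty$ and $\mathrm{rank}(A)\leq n$. Suppose that for both $S=A$ and
$S=A^*$ there are decompositions
\[
 Q_{j-1}^\perp SQ_j=X_j+Y_j\quad(j\geq0),\qquad\sum_j\|X_j\|_p^p\leq\lambda^p,\qquad\|Y_j\|\leq\beta.
\]
Then $\|A\|_p\lesssim_p\lambda+n^{1/p}\beta$.
\end{lem}

\begin{proof}
The hypotheses pass to $Q_JAQ_J$, which tends to $A$ in $\mcL_p$ as $J\to\infty$. So we
may work with finite matrices. Order the basis by increasing $|\xi|_\infty$, so that
upper triangular matrices preserve the range of every $Q_j$. Let $1/p+1/q=1$.

We claim that for every upper or lower triangular $V$,
\begin{equation}\label{pairing}
 |\Tr(AV)|\leq\lambda\|V\|_q+\beta\|V\|_1.
\end{equation}
By taking adjoints and by continuity, we may assume that $V$ is upper triangular and
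invertible. Take a Cholesky factorisation $|V|=H^*H$ with $H$ upper triangular. Then
$G=VH^{-1}$ is upper triangular and $GG^*=|V^*|$. The matrices $V_j=GP_jH$ sum to $V$
and satisfy $V_j=Q_jV_jQ_{j-1}^\perp$. For $r\geq1$, the H\"older and Cauchy--Schwarz
inequalities give
\[
 \sum_j\|V_j\|_r^r\leq\Big(\sum_j\|P_jG^*GP_j\|_r^r\Big)^{1/2}
 \Big(\sum_j\|P_jHH^*P_j\|_r^r\Big)^{1/2}\leq\|V\|_r^r,
\]
since passing to the block diagonal is a contraction on $\mcL_r$. Now
$\Tr(AV)=\sum_j\Tr((X_j+Y_j)V_j)$, and \eqref{pairing} follows from the cases $r=q$
and $r=1$.

Choose $W$ of rank at most $n$ with $\|W\|_q=1$ and $\Tr(AW)=\|A\|_p$. Then
$\|W\|_1\leq n^{1/p}$. By (M), the upper and strictly lower parts $W^\pm$ of $W$
satisfy $\|W^\pm\|_q\lesssim_p1$. Cut their singular values at the height
$t=(4\kappa)^{-1}n^{-1/q}$. This splits $W^\pm$ into a matrix of norm at most $t$ and a
matrix of trace norm at most $t^{1-q}\|W^\pm\|_q^q\lesssim_pn^{1/p}$. By (P) and its
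adjoint version,
\[
 W=V^++V^-+E,\qquad\|V^\pm\|_1\lesssim_pn^{1/p},\qquad\|E\|\leq\tfrac12n^{-1/q},
\]
with $V^+$ upper and $V^-$ lower triangular. After moving the diagonal of $V^-$ into
$V^+$, we may assume that $V^\pm$ are the upper and strictly lower parts of $W-E$.

We have $\|E\|_1\leq\|W\|_1+\|V^+\|_1+\|V^-\|_1\lesssim_pn^{1/p}$, and so
$\|E\|_q^q\leq\|E\|_1\|E\|^{q-1}\lesssim_p1$. By (M) again, $\|V^\pm\|_q\lesssim_p1$.
Using \eqref{pairing} and $\|A\|_1\leq n^{1/q}\|A\|_p$, we conclude that
\[
 \|A\|_p=\Tr(AW)\leq C_p(\lambda+n^{1/p}\beta)+\tfrac12\|A\|_p.\qedhere
\]
\end{proof}

The next two lemmas estimate the corners of a commutator, first near the diagonal and
then away from it.

\begin{lem}\label{near}
For $z\in L_2(\qt)$ and $l\geq0$, we have $\|P_l(\qd_iz)Q_l\|\lesssim\|z\|_\Bl$.
\end{lem}

\begin{proof}
Only the coefficients $\widehat z(\zeta)$ with $|\zeta|_\infty<2^{l+1}$ occur. So we
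may replace $z$ by
\[
 \Phi_{l+1}z=w+\sum_{j=l-2}^{l+1}\Psi_jz,\qquad w=\Phi_{l-3}z.
\]
The four terms of the sum contribute at most $8\|z\|_\Bl$. If $l\leq2$, then $w$ is a
scalar. Otherwise, the row and column indices of all non-zero entries of $P_lM_wQ_l$
lie in $\{2^{l-2}\leq|\xi|_\infty\leq2^l\}$. We may therefore replace $R_i$ by
$T_{f(2^{-l}\cdot)}$, where $f\in C_c^\infty(\real^d)$ is a fixed function equal to
$r_i$ on $\{1/4\leq|\xi|_\infty\leq1\}$. Since
$[\alpha_s,M_w]=M_{\alpha_sw-w}\,\alpha_s$, formula \eqref{mult} gives
\[
 \|[T_{f(2^{-l}\cdot)},M_w]\|\leq\int|\widehat f(s)|\,\|\alpha_{2^{-l}s}w-w\|_\infty\,ds
 \lesssim2^{-l}\sum_k\|D_kw\|_\infty\lesssim\|z\|_\Bl.\qedhere
\]
\end{proof}

From now on, $c$ is the least integer with $2^c\geq25d$.

\begin{lem}\label{far}
Fix $1\leq i\leq d$ and an integer $m\geq1$. There are linear maps $\Xi_j$, $j\geq0$,
on the bounded operators on $L_2(\qt)$ such that, for $2\leq p<\infty$,
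\[
 \|\Xi_j(Y)\|\leq4\|Y\|,\qquad\Big(\sum_j\|\Xi_j(Y)\|_p^p\Big)^{1/p}\lesssim2^{-md/p}\|Y\|_p,
\]
and such that $\Xi_j(\qd_iz)=Q_{j+m+c}^\perp M_zQ_j$ whenever $z\in L_2(\qt)$ and
$\qd_iz$ is bounded.
\end{lem}

\begin{proof}
Let $\pi_b$ be right multiplication by $U^b$. This unitary commutes with $M_z$, and
$\pi_b^*T_g\pi_b=T_{g(\cdot+b)}$. Put $J=j+m$ and
\[
 G_j=\{b\in\ent^d:|b-4d\,2^Je_i|_\infty\leq2^J\},\qquad
 G_j'=\{b\in\ent^d:|b-4d\,2^Je_i|_\infty\leq2^{J+1}\}.
\]
The sets $\pm G_j'$, $j\geq0$, are pairwise disjoint, and $r_i\geq1/2$ on $G_j'$.

For $b\in G_j$, let $f_b(\xi)=r_i(\xi+b)-r_i(\xi-b)$. If $|\xi|_\infty<2^j$, then
$\xi\pm b\in\pm G_j'$, so $f_b(\xi)\geq1$. If $|\xi|_\infty\geq2^{J+c}$, then
$|\xi|\geq5|b|$, and the bound $|\nabla r_i(\eta)|\leq1/|\eta|$ gives
$|f_b(\xi)|\leq1/2$. Let $F_b$ and $F_b'$ be the restrictions of $T_{f_b}$ to the
ranges of $Q_{J+c}^\perp$ and $Q_j$. Thus $\|F_b\|\leq1/2$ and $\|(F_b')^{-1}\|\leq1$.
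Define
\[
 Y_b=Q_{J+c}^\perp(\pi_b^*Y\pi_b-\pi_{-b}^*Y\pi_{-b})Q_j,\qquad
 \Xi_j(Y)=-\frac1{\#G_j}\sum_{b\in G_j}\sum_{\nu\geq0}F_b^\nu\,Y_b\,(F_b')^{-\nu-1}.
\]
The inner series is the usual one for solving a Sylvester equation. If $Y=\qd_iz$, then
$Y_b=F_bZ-ZF_b'$, where $Z=Q_{J+c}^\perp M_zQ_j$ is a bounded operator of finite rank.
The series then telescopes, and $\Xi_j(Y)=Z$.

The bound in the operator norm is clear. Each point of $\pm G_j'$ is of the form
$\xi\pm b$, with $|\xi|_\infty<2^j$ and $b\in G_j$, in at most $2^{(j+1)d}$ ways, while
$\#G_j\geq2^{(J+1)d}$. Hence
\[
 \|\Xi_j(Y)\|_2^2\leq\frac4{\#G_j}\sum_{b\in G_j}\|Y_b\|_2^2
 \leq8\cdot2^{-md}\sum_{\eta\in G_j'\cup(-G_j')}\|YU^\eta\|_2^2.
\]
Summing over $j$ proves the case $p=2$. The general case follows by complex
interpolation of the map $Y\mapsto\bigoplus_j\Xi_j(Y)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{JN}]
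Let $\delta=a_n(\qd z)+\|z\|_\Bl$, which we may assume finite. Fix $i$ and split
$T=\qd_iz=A+B$ as in \eqref{split}, so that $\|B\|\leq\delta$. By Lemma \ref{far},
$[R_i,\Xi_j(T)]=Q_{j+m+c}^\perp TQ_j$. Therefore $Q_{j-1}^\perp AQ_j=X_j+Y_j$, where
\[
 X_j=[R_i,\Xi_j(A)],\qquad
 Y_j=[R_i,\Xi_j(B)]-Q_{j-1}^\perp BQ_j+\sum_{l=j}^{j+m+c}P_lTQ_j.
\]
Lemmas \ref{near} and \ref{far} give $\|Y_j\|\lesssim m\delta$ and
$(\sum_j\|X_j\|_p^p)^{1/p}\lesssim2^{-md/p}\|A\|_p$. The same argument applies to
$A^*$, because $A^*+B^*=\qd_i(-z^*)$. By Lemma \ref{nest},
\[
 \|A\|_p\leq C_{d,p}\big(2^{-md/p}\|A\|_p+mn^{1/p}\delta\big).
\]
Since $A$ has finite rank, we can absorb the first term by choosing $m=m(d,p)$ large.
Thus
\begin{equation}\label{Ap}
 \|A\|_p\lesssim_pn^{1/p}\delta.
\end{equation}
Finally, $a_k(T)\leq k^{-1/p}\|A\|_p+\|B\|$, and we apply \eqref{components}.
\end{proof}

\section{Proofs of Theorems \ref{monotone} and \ref{twosided}}

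\begin{proof}[Proof of Theorem \ref{monotone}]
Write $s_n=s_n(\qd x)$ and $a_n=a_n(\qd x)$, and put
$\Gamma_n=\max_{k\leq n}k^{1/d}s_k$, which is finite. Take $x=y+z$ from Proposition
\ref{bernstein}. By \eqref{jackson} and Proposition \ref{JN} with $p=d$,
\[
 s_k\leq a_k(\qd y)+a_k(\qd z)\lesssim(n/k)^{1/d}a_n,\qquad k\leq n.
\]
That is, $\Gamma_n\leq C_0n^{1/d}a_n$ for all $n$, with $C_0=C_0(d)$.

It remains to replace $a_n$ by $s_n$. For every integer $L\geq1$,
\[
 a_{Ln}\leq\frac1{Ln}\sum_{k\leq n}s_k+s_n\leq\frac2L\,n^{-1/d}\Gamma_n+s_n.
\]
Hence
\[
 \Gamma_n\leq\Gamma_{Ln}\leq2C_0L^{1/d-1}\Gamma_n+C_0L^{1/d}n^{1/d}s_n.
\]
As $d\geq2$, we can choose $L=L(d)$ with $2C_0L^{1/d-1}\leq1/2$. This gives
$\Gamma_n\lesssim n^{1/d}s_n$.
\end{proof}

Averaging the inequality of Theorem \ref{monotone} over $k\leq n$ yields
\begin{equation}\label{average}
 s_n(\qd x)\leq a_n(\qd x)\lesssim s_n(\qd x).
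\end{equation}

\begin{proof}[Proof of Theorem \ref{twosided}]
The lower bound follows from Proposition \ref{bernstein} and \eqref{average}.

For the upper bound, put $n_m=2^mn$ and $t_m=K_{n_m}(x)$, and assume that
$\sum_m2^{\varepsilon m}t_m<\infty$. We may assume that $x$ is not a scalar, so that
$t_m>0$ by \eqref{coefficient}. Choose $y_m$ with
\[
 \|x-y_m\|_\Bl+n_m^{-1/d}\|y_m\|_\Sob\leq2t_m,
\]
and let $w_m=y_{m+1}-y_m$. Since $t_{m+1}\leq t_m$, estimate \eqref{jackson} gives
$\|w_m\|_\Bl+a_{n_m}(\qd w_m)\lesssim t_m$ and $a_n(\qd y_0)\lesssim t_0$. By
Proposition \ref{JN} with $p=\max\{2,1/\varepsilon\}$,
\[
 a_n(\qd w_m)\lesssim_\varepsilon2^{\varepsilon m}t_m.
\]
So the series $\qd y_0+\sum_m\qd w_m$ converges absolutely in the complete norm $a_n$.
Its sum has the same matrix as $\qd x$, because
$\widehat{y_m}(\xi)\to\widehat x(\xi)$ for $\xi\neq0$. Thus $\qd x$ is bounded and
$s_n(\qd x)\leq a_n(\qd x)\lesssim_\varepsilon\sum_m2^{\varepsilon m}t_m$.
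\end{proof}

\begin{proof}[Proof of Corollary \ref{liminf}]
The sequence $n^{1/d}K_n(x)$ is non-decreasing, and its limit $\ell$ is at most
$\|x\|_\Sob$. If $\ell<\infty$, choose $y_n$ with
$n^{1/d}\|x-y_n\|_\Bl+\|y_n\|_\Sob\leq\ell+1/n$. Then $D_iy_n$ is bounded in the
reflexive space $L_d(\qt)$, and its Fourier coefficients tend to those of $D_ix$. So it
converges weakly to $D_ix$, and $\|x\|_\Sob\leq\ell$. Hence $\ell=\|x\|_\Sob$ in all
cases, and the stated inequality follows from Theorem \ref{twosided}.

If $x\notin\Sob(\qt)$, this shows that $ns_n(\qd x)^d\to\infty$. Then
$(\log n)^{-1}\sum_{k\leq n}s_k(\qd x)^d\to\infty$ as well, so
$|\qd x|^d\notin\mathcal M_{1,\infty}$. If $x\in\Sob(\qt)$, then the limit exists and
is finite by \cite{SXZ}, and $|\qd x|^d\in\mcL_{1,\infty}\subset\mathcal M_{1,\infty}$
by \eqref{MSX}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{ideals}]
One direction is the lower bound in Theorem \ref{twosided}. For the other, take
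$\varepsilon=\sigma/2$. The sequence $(2^{\varepsilon m}K_{2^mn}(x))_n$ has quasi-norm
at most $C2^{-\sigma m/2}\|(K_n(x))_n\|_{\mathcal E}$. By the Aoki--Rolewicz theorem,
the sum of these sequences over $m$ converges in $\mathcal E$, hence also
coordinatewise, and its quasi-norm is
$\lesssim_{\mathcal E}\|(K_n(x))_n\|_{\mathcal E}$. Now apply the upper bound in
Theorem \ref{twosided}.
\end{proof}

\section{Proof of Theorem \ref{inverse}}

Suppose that $\qd x$ is compact and non-zero, and put
\[
 \omega_n=\sup_{k\geq1}\,s_k(\qd x)\min\{1,(k/n)^{1/d}\}.
\]
This sequence is admissible, and $s_n(\qd x)\leq\omega_n\lesssim s_n(\qd x)$ by
Theorem \ref{monotone}.

For the converse we use a lacunary series, with frequencies chosen by Oskolkov's
discretisation of a quasi-concave function \cite{Osk}. Let $\omega$ be admissible and
put $w_j=\omega_{2^{jd}}$. Then $w_j/2\leq w_{j+1}\leq w_j$ and $w_j\to0$. Let $j_0=0$,
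and let $j_{\nu+1}$ be the least $j>j_\nu$ such that
\begin{equation}\label{sparse}
 w_j\leq\tfrac12w_{j_\nu}\qquad\text{and}\qquad2^jw_j\geq2\cdot2^{j_\nu}w_{j_\nu}.
\end{equation}
If there is no such $j$, the sequence stops. The series
\[
 x=\sum_\nu w_{j_\nu}\big(U_1^{2^{j_\nu}}+U_1^{-2^{j_\nu}}\big)
\]
converges absolutely to a self-adjoint element of $C(\qt)$. By monotonicity, and since
$w_{k+1}\approx w_k$, it suffices to show that $s_n(\qd x)\approx w_k$ for $n=2^{kd}$.

Let $y$ be the sum of the terms with $j_\nu\leq k$. By \eqref{jackson} and
\eqref{sparse},
\[
 s_n(\qd x)\lesssim\|x-y\|_\infty+2^{-k}\|y\|_\Sob
 \lesssim\sum_{j_\nu>k}w_{j_\nu}+2^{-k}\sum_{j_\nu\leq k}2^{j_\nu}w_{j_\nu}\leq4w_k.
\]
In the other direction, Theorem \ref{twosided} and \eqref{coefficient} give
\[
 s_n(\qd x)\gtrsim\sup_\nu w_{j_\nu}\min\{1,2^{j_\nu-k}\}.
\]
Let $\nu$ be the last index with $j_\nu\leq k$. If the second condition in
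\eqref{sparse} fails at $j=k$, then the term with index $\nu$ exceeds $w_k/2$.
Otherwise $k>j_\nu$, and that condition holds for all $j\geq k$. Then $j_{\nu+1}$
exists, because $w_j\to0$, and the first condition must fail at $j_{\nu+1}-1\geq k$. So
the term with index $\nu+1$ is
$w_{j_{\nu+1}}\geq\frac12w_{j_{\nu+1}-1}>\frac14w_{j_\nu}\geq\frac14w_k$. \qed

\section{Proof of Theorem \ref{commutative}}

Let $\theta=0$ and identify $\T^d$ with $[0,1)^d$. The upper bound for $s_n(\qd f)$
follows from \eqref{jackson} and the periodic form of the Coifman--Rochberg--Weiss
inequality $\|\qd h\|\lesssim\|h\|_\BMO$ \cite{CRW}.

For the lower bound, by Proposition \ref{bernstein} and \eqref{average} it is enough to
prove the following statement: if $\|z\|_\Bl+a_n(\qd z)\leq\delta$, then there is $w$
with
\[
 \|w\|_\Sob\lesssim n^{1/d}\delta,\qquad\|z-w\|_\BMO\lesssim\delta.
\]
As in the work of Rochberg and Semmes \cite{RS86,RS89}, we remove the cubes on which the
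oscillation is large.

Split $\qd_1z=A+B$ as in \eqref{split}. By \eqref{Ap} with $p=2$ and Lemma \ref{far}
with $m=1$,
\[
 Q_{j+c+1}^\perp M_zQ_j=A_j+B_j,\qquad\sum_j\|A_j\|_2^2\lesssim n\delta^2,\qquad\|B_j\|\lesssim\delta.
\]
For a dyadic cube $I$ with side $2^{-j}$ and centre $t_I$, let
\[
 h_I(t)=2^{-jd/2}\sum_{\xi\in\{0,\dots,2^j-1\}^d}e^{2\pi\ri\xi\cdot(t-t_I)}.
\]
For fixed $j$ these functions are orthonormal and lie in the range of $Q_j$. Also
$|h_I|\geq(2/\pi)^d|I|^{-1/2}$ on $I$. Call $I$ bad if $\|A_jh_I\|_2>\delta$, and good
otherwise. The total number of bad cubes is $\lesssim n$.

Let $I$ be good, with side $2^{-j}$. Then $\|Q_{j+c+1}^\perp(zh_I)\|_2\lesssim\delta$,
and so
\[
 \sum_{l\geq j+c+2}\|\Psi_l(zh_I)\|_2^2\lesssim\delta^2.
\]
For these $l$, put $z_l=(\Phi_{l+2}-\Phi_{l-3})z$, so that $\|z_l\|_\infty\leq5\delta$.
Neither $\Psi_l(zh_I)$ nor $\Psi_lz$ changes when $z$ is replaced by $z_l$. Hence, by
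\eqref{mult},
\[
 \Psi_l(zh_I)-(\Psi_lz)h_I=\int\widehat\psi(s)\,(\alpha_{2^{-l}s}z_l)\,(\alpha_{2^{-l}s}h_I-h_I)\,ds.
\]
Since $\|\alpha_sh_I-h_I\|_2\lesssim2^j|s|$, this has $L_2$-norm
$\lesssim2^{j-l}\delta$. For $j\leq l<j+c+2$ we use $\|\Psi_lz\|_\infty\leq\delta$.
Altogether,
\begin{equation}\label{good}
 \sum_{l\geq j}\int_I|\Psi_lz|^2\lesssim|I|\sum_{l\geq j}\|(\Psi_lz)h_I\|_2^2\lesssim\delta^2|I|.
\end{equation}

Let $\Omega_l$ be the union of the bad cubes with side $2^{-l}$. Put
$\widetilde\Psi_l=\Phi_{l+1}-\Phi_{l-2}$, so that $\widetilde\Psi_l\Psi_l=\Psi_l$, and
define
\[
 w=\sum_{l\geq0}\widetilde\Psi_l(\chi_{\Omega_l}\Psi_lz).
\]
We have $\sum_l2^{ld}|\Omega_l|\lesssim n$. Lemma \ref{sum}, applied to
$c_l=D_i\widetilde\Psi_l(\chi_{\Omega_l}\Psi_lz)$, therefore gives
$\|w\|_\Sob\lesssim n^{1/d}\delta$.

Finally, $z-w=\tau(z)+\sum_l\widetilde\Psi_lF_l$, where
$F_l=(1-\chi_{\Omega_l})\Psi_lz$ and $\|F_l\|_\infty\leq\delta$. For any dyadic cube
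$I$ with side $2^{-j}$, summing \eqref{good} over the maximal good dyadic subcubes of
$I$ gives
\[
 \sum_{l\geq j}\int_I|F_l|^2\lesssim\delta^2|I|.
\]
This Carleson condition implies the $\BMO$ bound in the usual way. Let $I$ be any cube
with side comparable to $2^{-j}$. The terms with $l<j$ have gradients
$\lesssim2^l\delta$, so their sum oscillates by $\lesssim\delta$ on $I$. By
Plancherel's theorem and the Carleson condition,
$\|\sum_{l\geq j}\widetilde\Psi_l(\chi_{3I}F_l)\|_2^2\lesssim\delta^2|I|$. By the rapid
decay of the kernel in \eqref{mult},
$|\widetilde\Psi_l((1-\chi_{3I})F_l)|\lesssim2^{j-l}\delta$ on $I$ for $l\geq j$. Hence
$\|z-w\|_\BMO\lesssim\delta$. \qed

\end{document}
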